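\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp restriction estimates for quasimodes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, how large the $L^q$ norm of a quasimode can be on a submanifold, in every dimension and codimension and for all $2\le q\le\infty$, whenever the normal velocity of the bicharacteristics has bounded oscillation. This holds if the order of contact is finite, if the data are real analytic, or if the submanifold is a convex hypersurface, possibly of infinite type. For an arbitrary smooth submanifold we prove estimates in which the oscillation enters through a power in codimension one and through a logarithm in codimension two. Both dependences are optimal.
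\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth Riemannian manifold of dimension $d\ge2$, and let $\Sigma\subset M$ be a smooth, properly embedded submanifold of codimension $1\le m\le d-1$, both without boundary. For a semiclassical pseudodifferential operator $P(h)$ with real principal symbol $p$, a \emph{quasimode} is a family $f=f(h)$ with $\|f\|_{L^2}\le1$ and $P(h)f=O_{L^2}(h)$. We study the largest possible size of $\|f\|_{L^q(\Sigma)}$ as $h\to0$.

Put $q_d=2d/(d-1)$. For localized quasimodes of admissible symbols (both terms are recalled below), Tacy \cite{Tac} proved that for $2\le q\le\infty$
\begin{equation}\label{e:tacy}
\|f\|_{L^q(\Sigma)}\lesssim
\begin{cases}
h^{-\frac{d-1}4+\frac{d-2}{2q}},& m=1,\ q\le q_d,\\
h^{-\frac12}\log^{\frac12}(1/h),& m=2,\ q=2,\\
h^{-\frac{d-1}2+\frac{d-m}q},&\text{otherwise}.
\end{cases}
\end{equation}
For the Laplacian this is due to Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu}. The third bound is attained on every $\Sigma$, so geometry matters only in the first two cases.

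The first bound improves when all tangencies with the flow are simple \cite{Tat,BGT,Hu,HT}. For $d=2$, Oh and Ryu \cite{OR} found the best exponent for every curve. If the maximal order of contact $\sigma$ is finite, their bound is $h^{-(1+\sigma-2/q)/(4\sigma+2)}$ for $2\le q\le4$. If $\sigma=\infty$, the exponent $1/4$ cannot be lowered, which determines the growth up to a factor $h^{-\eps}$. For $q=2$, the number $\sigma/(4\sigma+2)$ is the loss in Comech's theorem on Fourier integral operators with one-sided folds \cite{Com}, which holds in all dimensions; see also \cite{CC} for traces of solutions of hyperbolic equations.

In codimension two, the logarithm was removed by Chen--Sogge \cite{CS} for geodesics when $d=3$. Wang--Zhang \cite{WZ21} removed it for totally geodesic submanifolds, and for analytic or finite type curves when $d=3$. Recently Wang and Zhang \cite{WZ26} showed that Laplace eigenfunctions always satisfy the second bound with $o$ in place of $O$, that no rate in this statement is valid for all smooth $\Sigma$, and that the logarithm is absent if $M$ and $\Sigma$ are real analytic.

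We show that two quantities attached to the flow govern both cases.

\subsubsection*{Restriction estimates for the Laplacian}
Let $M$ be compact, and call a unit speed geodesic segment $s\mapsto x(s)$ of length at most $1$ an \emph{arc}. The first quantity is
\begin{equation}\label{d:ell}
\ell(h)=\sup\big(\{h\}\cup\{L:\text{some arc of length $L$ stays within $(hL)^{1/2}$ of $\Sigma$}\}\big).
\end{equation}
For the second, cover $\Sigma$ by finitely many relatively compact charts in which $\Sigma=\{y=0\}$, $y\in\R^m$. For an arc in such a chart write $Y(s)=y(x(s))$, and set
\begin{equation}\label{d:V}
V(h)=2+\sup_{\theta\ge h^{1/2}}\ \sup_{\text{arcs}}\ \frac1\theta\int_{\{|Y|+|Y'|\le\theta\}}|Y''|\,ds .
\end{equation}
Roughly, $V$ counts how often the normal velocity of a nearly tangent arc can change by its own size. We call $\Sigma$ \emph{tame} if $V$ is bounded. Finally, let
\[
\beta=\frac d{2q}-\frac{d-1}4,
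\]
which decreases from $1/4$ to $0$ as $q$ goes from $2$ to $q_d$.

\begin{thm}\label{t:lap}
Let $M$ be compact, $R\ge1$, $h=1/\lambda$, and $\Pi_\lambda=\mathbf 1_{[\lambda-R,\lambda+R]}(\sqrt{-\Delta_g})$. For every smooth $\Sigma$ and large $\lambda$,
\begin{align*}
\|\Pi_\lambda\|_{L^2(M)\to L^q(\Sigma)}&\lesssim\lambda^{\frac{d-1}4-\frac{d-2}{2q}}\big(V(h)^{4/3}\ell(h)\big)^{\beta}&&\text{if } m=1,\ 2\le q\le q_d,\\
\|\Pi_\lambda\|_{L^2(M)\to L^2(\Sigma)}&\lesssim\lambda^{\frac12}\big(\log V(h)\big)^{\frac12}&&\text{if } m=2.
\end{align*}
If $\Sigma$ is tame and $R$ is sufficiently large, the reverse inequalities hold as well.
\end{thm}

For instance, take a closed convex curve in a flat torus which is the graph of $\exp(-|t|^{-\alpha})$ near one point and has positive curvature elsewhere. It is tame by Proposition \ref{p:geom} below, and $\ell(h)\sim(\log\lambda)^{-1/\alpha}$. So the norm is comparable to $\lambda^{1/4}(\log\lambda)^{-(1/q-1/4)/\alpha}$ for $2\le q\le4$.

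\subsubsection*{Restriction estimates for general pseudodifferential operators}
Let $M$ be arbitrary again. Fix an open set $\Omega\Subset T^*M$ containing a point of $\{p=0\}$ over $\Sigma$. We assume that $p$ is \emph{admissible}: at the points of $\{p=0\}$ near $\overline\Omega$,
\begin{itemize}
\item[(A1)] $\partial_\xi p\ne0$;
\item[(A2)] the hypersurface $\{\xi:p(x,\xi)=0\}$ has definite second fundamental form.
\end{itemize}
A quasimode is \emph{localized} in an open set if $f=\Op(\chi)f+O_{\mathcal S}(h^\infty)$ for some $\chi$ compactly supported in that set. Here $\Op$ is the Weyl quantization.

An \emph{arc} is now an integral curve $(x(s),\xi(s))$ of $H_p$ in $\Omega\cap\{p=0\}$, defined on an interval of length at most $1$. With this meaning, $\ell$ and $V$ are given by \eqref{d:ell} and \eqref{d:V}, using charts that cover the part of $\Sigma$ under $\overline\Omega$. The previous definitions correspond to $p=(|\xi|_g^2-1)/2$ and $\Omega\supset\{p=0\}$. Our main result is the following.

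\begin{thm}\label{t:main}
Let $p$ be admissible, let $\Sigma$ be smooth, and let $f$ be a quasimode localized in $\Omega$. Then
\begin{align}
\|f\|_{L^q(\Sigma)}&\lesssim h^{-\frac{d-1}4+\frac{d-2}{2q}}\big(V(h)^{4/3}\ell(h)\big)^\beta&&\text{if } m=1,\ 2\le q\le q_d,\label{e:main1}\\
\|f\|_{L^2(\Sigma)}&\lesssim h^{-\frac12}\big(\log V(h)\big)^{\frac12}&&\text{if } m=2.\label{e:main2}
\end{align}
Conversely, there are quasimodes, localized in any prescribed neighborhood of $\overline\Omega$, which satisfy the reverse inequalities with $V(h)$ replaced by $2$.
\end{thm}

Together with \eqref{e:tacy}, this gives the exact order of growth on tame submanifolds for all $d$, $m$ and $2\le q\le\infty$. To describe the tame class, let $\sigma$ be the supremum of the $n\ge0$ such that $y=H_py=\dots=H_p^ny=0$ at some point of $\overline\Omega\cap\{p=0\}$. Call a hypersurface \emph{convex} if locally $y$ can be chosen so that $H_p^2y\ge0$ wherever $p=y=H_py=0$. For the Laplacian, this says that the second fundamental form is semidefinite, of locally constant sign.

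\begin{prop}\label{p:geom}
\begin{enumerate}
\item[(i)] Always $V(h)\le C_\eps h^{-\eps}$ for every $\eps>0$. If $M,\Sigma,p$ are of Gevrey class $s$, then $V(h)\lesssim\log^s(1/h)$.
\item[(ii)] $\Sigma$ is tame if $\sigma<\infty$, if $M,\Sigma,p$ are real analytic, or if $\Sigma$ is a convex hypersurface.
\item[(iii)] If $\sigma<\infty$, then $\ell(h)\lesssim h^{1/(2\sigma+1)}$. The reverse inequality holds if the order $\sigma$ is attained in $\Omega$.
\end{enumerate}
\end{prop}

\begin{rem}
For a hypersurface with $\sigma<\infty$, the exponent of $1/h$ in \eqref{e:main1} is
\[
\frac{d-1}4-\frac{d-2}{2q}-\frac{\beta}{2\sigma+1}.
\]
For $d=2$ this is the exponent of \cite{OR}. A curve with endpoints is covered by extending it slightly and localizing near it, since the order of contact is upper semicontinuous. In view of \cite{Com}, we do not claim the $L^2$ bound for hypersurfaces of finite order as new. Likewise, \eqref{e:main2} contains the two upper bounds of \cite{WZ26} quoted above.

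To our knowledge, the following are new: the estimates \eqref{e:main1} and \eqref{e:main2} for arbitrary smooth $\Sigma$; the exact order on convex hypersurfaces of infinite type; the bound $h^{-1/2}$ for smooth submanifolds of codimension two with $\sigma<\infty$ when $d\ge4$; and the bound $h^{-1/2}(\log\log(1/h))^{1/2}$ in Gevrey classes.
\end{rem}

One would like to delete $V$ from Theorem \ref{t:main}. This is impossible. Since $V(h)\lesssim h^{-1/2}$, the examples in \cite[Theorem 2(ii)]{WZ26} show that $\log V$ in \eqref{e:main2} cannot be replaced by an increasing function which is $o(\log V)$. For hypersurfaces we show that the power $4/3$ is optimal. We also rule out the natural refinement of $(\ell(h)/h)^{1/2}$,
\[
\mathcal B(h)=\sup_{h\le L\le 1}\ \sup_{\text{arcs of length }L}(hL)^{-1/2}\big|\{s:\dist(x(s),\Sigma)\le(hL)^{1/2}\}\big|,
\]
which is the lower bound for $\|f\|_{L^2(\Sigma)}^2$ obtained from a single beam.

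\begin{prop}\label{p:wild}
Let $M=\R^2$, $P(h)=(-h^2\Delta-1)/2$, and $\Omega=\{|x|<1,\ |\xi-(1,0)|<1/2\}$. Each of the following holds for some smooth curve $\Sigma$, some sequence $h\to0$, and some quasimode $f$ localized in $\Omega$.
\begin{enumerate}
\item[(a)] $V(h)\to\infty$, and the two sides of \eqref{e:main1} are comparable for $2\le q\le4$.
\item[(b)] $\|f\|_{L^2(\Sigma)}^2/\mathcal B(h)\to\infty$.
\end{enumerate}
\end{prop}

For a general $\Sigma$ that is not tame we do not determine the exact order. Our upper and lower bounds then differ by a factor $h^{-o(1)}$.

\subsubsection*{Eigenfunction restriction estimates}
On a round sphere the window in Theorem \ref{t:lap} contains $O(R)$ distinct eigenvalues. This gives the following.

\begin{cor}
Normalized Laplace eigenfunctions of frequency $\lambda$ obey the upper bounds of Theorem \ref{t:lap}. For every tame $\Sigma\subset\mathbb S^d$, these bounds are attained up to a constant along a sequence of spherical harmonics.
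\end{cor}

Similarly, if $(-\Delta+|x|^2)\varphi=\lambda^2\varphi$ on $\R^d$, then Theorem \ref{t:main} applies to cutoffs of $\lambda^{d/2}\varphi(\lambda x)$ inside the unit ball, with $h=\lambda^{-2}$ and $p=|x|^2+|\xi|^2-1$.

\subsubsection*{Outline of the proof}
In Section \ref{s:geom} we pass to an evolution equation and split the trace dyadically according to the normal velocity $\theta$. Such decompositions are familiar from the theory of folds \cite{Com}. In Section \ref{s:proof} we estimate the pieces by the wave packet method of \cite{KT,MMT}, using packets whose normal width depends on the elapsed time. A tangential phase space transform is also used in \cite{WZ26}. The basic observation is that a trajectory cannot return to $\Sigma$ until its normal velocity has changed, and $V$ counts these changes.

For $m=1$ the pieces sum geometrically. For $m=2$ they all obey the same bound, and in Section \ref{s:orth} we prove that they are almost orthogonal. Section \ref{s:opt} contains the lower bounds and the examples.

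\subsubsection*{Notation}
We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $h$ and of all scales, and $A\sim B$ if also $B\lesssim A$. We abbreviate $V(h)$ and $\ell(h)$ to $V$ and $\ell$. The letter $\eps$ denotes a small fixed constant, and in expressions such as $C\eps$ the constant $C$ does not depend on $\eps$. The oscillation $\osc_Jv$ is the diameter of $v(J)$.

\section{Contact and oscillation of the bicharacteristic flow}\label{s:geom}

\subsection{Proof of Proposition \ref{p:geom}}
A change of chart, or a smooth reparametrization of the arcs, changes $|Y|+|Y'|$ by a bounded factor. It changes $|Y''|$ by a bounded factor and an error $O(|Y|+|Y'|)$. Thus $V$ is well defined up to constant factors. Clearly only short arcs and small $\theta$ matter.

Let $v$ be a component of $Y'$, and let $J$ be an interval with $|J|^N\sup|v^{(N)}|\le N!\,\theta$. The Taylor polynomial $Q$ of degree $N-1$ at an endpoint of $J$ satisfies $|v-Q|\le\theta$ on $J$ and $\int_J|v'-Q'|\le\theta$. It has at most $N-1$ intervals of monotonicity. Hence
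\begin{equation}\label{e:poly}
\int_{J\cap\{|v|\le\theta\}}|v'|\le\theta+\int_{\{|Q|\le2\theta\}}|Q'|\le4N\theta .
\end{equation}
Since $Y^{(j)}=H_p^jy$ is bounded for each $j$, an arc splits into $O_N(\theta^{-1/N})$ such intervals. In the Gevrey case $|v^{(N)}|\le C^{N+1}N!^s$, and we take $N\sim\log(1/\theta)$ and $O(N^{s-1})$ intervals. This proves (i).

Suppose $\sigma<\infty$. By compactness, an arc splits into $O(1)$ intervals, on each of which $|Y_i^{(j)}|\gtrsim1$ for some component $i$ and some $j\le\sigma+1$. If $|Y|\lesssim(hL)^{1/2}$ on an arc of length $L$, this forces $L^{\sigma+1}\lesssim(hL)^{1/2}$. Together with Taylor's formula at a point of order $\sigma$, this gives (iii). Next, for small $\theta$ the set $\{|Y|+|Y'|\le\theta\}$ meets only the intervals with $j\ge2$. By Rolle's theorem and the lower bound for $Y_i^{(j)}$, it is covered by $O(1)$ intervals of length $\theta^{1/\sigma}$. Applying \eqref{e:poly} with $N=\sigma$ to every component shows that $V$ is bounded.

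In the analytic case, $Y_i''$ is jointly analytic in $s$ and in the initial point. By Gabrielov's theorem \cite[Theorem 3.14]{BM}, the number of connected components of its zero set in $s$ is locally bounded in the initial point. So $Y_i'$ has $O(1)$ intervals of monotonicity, and $V$ is bounded.

Finally let $\Sigma$ be convex. By (A1) and (A2), the differentials of $p$, $y$ and $H_py$ are independent where these functions vanish. Therefore $Y''\ge-C(|Y|+|Y'|)$ along arcs. Let $s_1\le s_2$ be the first and last points of $\{|Y|+|Y'|\le\theta\}$ on a closed arc of length at most $\eps$, and let $A=\max_{[s_1,s_2]}(|Y|+|Y'|)$. On $[s_1,s_2]$ we have
\[
Y'(s_1)-C\eps A\le Y'\le Y'(s_2)+C\eps A,\qquad |Y|\le\theta+\eps A .
\]
So $A\le4\theta$, and $\int_{s_1}^{s_2}|Y''|\le Y'(s_2)-Y'(s_1)+2C\eps A\lesssim\theta$. This proves (ii). \qed

\subsection{Microlocal reduction}\label{ss:red}
From now until Section \ref{s:opt}, $m\le2$. The right side of \eqref{e:main1} is log-affine in $1/q$, and at $q=q_d$ it agrees with \eqref{e:tacy}. By H\"older's inequality it suffices to treat $q=2$.

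By a partition of unity, we may assume that $f$ is localized in an arbitrarily small neighborhood of a point $\rho_0\in\Omega$ over $\Sigma$. If $p(\rho_0)\ne0$ or $H_py(\rho_0)\ne0$, then $\|f\|_{L^2(\Sigma)}\lesssim h^{-(m-1)/2}$ by \cite[Sections 1 and 2]{Tac}. This is acceptable because $\ell\ge h$.

Otherwise $\partial_\xi p(\rho_0)$ is a nonzero vector tangent to $\Sigma$. Choose coordinates $(t,x',y)\in\R\times\R^k\times\R^m$, $k=d-1-m$, with dual variables $(\tau,\xi',\eta)$, such that $t=0$ and $\partial_\tau p\ne0$ at $\rho_0$. Write $z=(x',\xi')$; this variable is absent if $k=0$. Near $\rho_0$ we have
\[
p=e\cdot\big(\tau+a(t,z,y,\eta)\big),\qquad e\ne0,
\]
and $\partial_\eta^2a$ is definite by (A2). Extend $a$ to a real function in $C_c^\infty$. Let $A(t)=\Op(a(t,\cdot))$, let $U(t,s)$ be the unitary propagator of $hD_t+A(t)$, and let $\kappa_{t,s}$ be the Hamilton flow of $a$. As in \cite{KTZ,Tac},
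\begin{equation}\label{e:evol}
(hD_t+A(t))f=O_{L^2}(h).
\end{equation}

Near $\rho_0$, let $\eta_0(t,z)$ solve $\partial_\eta a(t,z,0,\eta_0)=0$, and put $\nu(t,z)=(z,0,\eta_0(t,z))$. For $\zeta\in\R^m$ we write $\nu+\zeta$ for $\nu+(0,0,\zeta)$. Let $z(t)$ denote the Hamilton flow of $a(t,\nu(t,z))$. Fix a small $\theta_*>0$. Then fix a short interval $I\ni0$, with $|I|\le\eps$, and a small ball $Z$ about $z(\rho_0)$, so that $\eta_0$ varies by less than $\theta_*/4$ on
\[
\cX=\{(t,z(t)):t\in I,\ z(0)\in Z\}.
\]
We equip $\cX$ with the measure $dt\,dz$, where $dz$ is Lebesgue measure divided by $(2\pi h)^k$.

\subsection{Trajectories}
A \emph{trajectory} is an integral curve $\rho(t)$, $t\in I$, of the Hamilton field of $a$ which stays close to $\rho_0$. We write $Y(t)$ for its $y$ component. Trajectories are reparametrized arcs, so the bound \eqref{d:V} applies to them up to a constant.

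We use two elementary facts. First, $Y'=\partial_\eta a$, so
\begin{equation}\label{e:speed}
|Y'(t)|\sim|\zeta|\quad\text{if }\rho(t)=\nu(t,z)+\zeta .
\end{equation}
Second, if two trajectories are within $\mu$ of each other at one time, then on $I$
\begin{equation}\label{e:comp}
|\rho_1-\rho_2|+\sum_{j\le2}|Y_1^{(j)}-Y_2^{(j)}|\lesssim\mu,\qquad \osc_JY_1'\le\osc_JY_2'+C\mu|J| .
\end{equation}
We denote by $\rho_{t,z}$ the trajectory through $\nu(t,z)$ at time $t$, and by $Y_{t,z}$ its $y$ component. Thus $Y_{t,z}(t)=Y_{t,z}'(t)=0$.

\begin{lem}\label{l:cover}
Let $\theta\ge h^{1/2}$ and $0<\mu\le\theta$. For every trajectory, the set $\{|Y|+|Y'|\le\theta\}$ is covered by $O(V\theta/\mu)$ disjoint intervals $J$, each starting at a point of this set, with $\osc_JY'\le\mu$.
\end{lem}

\begin{proof}
Start at the first point of the set, and stop when $Y'$ has moved by $\mu/2$. Repeat from the first point of the set not yet covered. On each interval $|Y|+|Y'|\le5\theta$, and each interval but the last has $\int_J|Y''|\ge\mu/2$. Now use \eqref{d:V}.
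\end{proof}

\subsection{The trace operators}
For $\rho=(x_0,\xi_0)\in T^*\R^{d-1}$ let $W_\rho G(x)=e^{i\xi_0\cdot(x-x_0)/h}G(x-x_0)$. An amplitude $c(t,z,X,\zeta)$, with $X\in\R^k$ and supported in $|\zeta|\le2\theta_*$, is \emph{smooth at scale $\theta$} if
\[
|X^{\alpha''}\partial_{t,z,X}^{\alpha'}\partial_\zeta^\alpha c|\lesssim\theta^{-|\alpha|}
\]
for all multi-indices. We always assume $h^{1/2}\le\theta\le\theta_*$. We write $c\in\cA(\theta)$ if in addition $c$ is supported in $\theta/2\le|\zeta|\le2\theta$. Define
\begin{gather*}
G^c_{t,z}(x',y)=h^{-k/4}(2\pi h)^{-m}\int e^{iy\cdot\zeta/h}c(t,z,h^{-1/2}x',\zeta)\,d\zeta,\qquad g^c_{t,z}=W_{\nu(t,z)}G^c_{t,z},\\
T_cu(t,z)=\inp{U(t,0)u}{g^c_{t,z}},\qquad T_c:L^2(\R^{d-1})\to L^2(\cX).
\end{gather*}
Let $\chi\in C_c^\infty(\{|\zeta|<2\})$ be real and equal to $1$ on the unit ball. For dyadic $\theta=2^{-j}\theta_*$, let $S_\theta$ be the operator with amplitude $\pi^{-k/4}e^{-|X|^2/2}\chi(\zeta/\theta)$. Put $T_\theta=S_\theta-S_{\theta/2}$, whose amplitude lies in $\cA(\theta)$.

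\begin{prop}\label{p:main}
We have $\|S_{\theta_*}\|^2\lesssim V^{2/3}(\ell/h)^{1/2}$ if $m=1$, and $\|S_{\theta_*}\|^2\lesssim h^{-1}\log V$ if $m=2$.
\end{prop}

This implies \eqref{e:main1} and \eqref{e:main2}. Indeed, let $c$ be the amplitude of $S_{\theta_*}$. If $f$ is localized close enough to $\rho_0$, then up to $O(h^\infty)$ the function $\inp{f(t)}{g^c_{t,z}}$ is the FBI transform in $x'$ of $f(t,\cdot,0)$, and that transform is negligible outside $\cX$. The FBI transform is an isometry. By \eqref{e:evol}, Duhamel's formula and Minkowski's inequality, we get $\|f\|_{L^2(\Sigma)}\lesssim\|S_{\theta_*}\|+O(h^\infty)$.

\section{Proof of Proposition \ref{p:main}}\label{s:proof}

\subsection{Wave packets}
For $h^{1/2}\le w\le1$ and $\rho=(z,y,\eta)$ put
\[
|\rho|_w=\frac{|z|}{h^{1/2}}+\frac{w|y|}h+\frac{|\eta|}w,\qquad
\mathsf D_w\Phi(x',y)=h^{-k/4}(w/h)^{m/2}\Phi\Big(\frac{x'}{h^{1/2}},\frac{wy}h\Big).
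\]
A \emph{$w$-packet at $\rho$} is a function $W_\rho\mathsf D_w\Phi$ whose profile $\Phi$ lies in a fixed bounded subset of $\mathcal S(\R^{d-1})$.

Let $\rho(t)=(x_t,\xi_t)$ be any smooth curve. Let $r(t,\cdot)$ be $a(t,\rho(t)+\cdot)$ minus its first order Taylor polynomial at $0$, and let $\dot\psi=\xi_t\cdot\dot x_t-a(t,\rho(t))$. Direct differentiation gives
\begin{multline}\label{e:conj}
(hD_t+A)e^{i\psi/h}W_{\rho(t)}\\
=e^{i\psi/h}W_{\rho(t)}\big(hD_t+\Op(r)+(\dot\xi_t+\partial_xa)\cdot x+(\partial_\xi a-\dot x_t)\cdot hD_x\big),
\end{multline}
where the derivatives of $a$ are evaluated on the curve. The next lemma is a rescaled form of the phase space bounds in \cite{KT,MMT}.

\begin{lem}\label{l:packet}
\begin{enumerate}
\item[(a)] If $g,g'$ are $w$-packets at $\rho,\rho'$, then $|\inp g{g'}|\lesssim(1+|\rho-\rho'|_w)^{-N}$ for every $N$.
\item[(b)] If $g$ is a $w$-packet at $\rho$ and $|t-s|\le h/w^2$, then $U(t,s)g$ is a $w$-packet at $\kappa_{t,s}\rho$. Up to a unimodular factor, its profile differs from that of $g$ by $O(w^2|t-s|/h)$ in $\mathcal S$.
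\end{enumerate}
\end{lem}

\begin{proof}
After rescaling, (a) is the rapid decay of the ambiguity function of two Schwartz functions.

For (b), apply \eqref{e:conj} along the flow, so that the linear terms vanish. The profile solves $hD_t\Phi+\tilde r^{\,\mathrm{Weyl}}(t,X,D_X)\Phi=0$, where $\tilde r$ is $r$ with its variables multiplied by $h^{1/2}$, $h/w$ and $w$. These factors are at most $w$. So $\tilde r$ is real, vanishes to second order at $0$, and satisfies $|\partial^\alpha\tilde r|\lesssim w^2$ for $|\alpha|\ge2$.

Let $\|\Phi\|_N=\sum_{|\alpha|+|\alpha'|\le N}\|X^\alpha D^{\alpha'}\Phi\|_{L^2}$. The commutator of $\tilde r^{\,\mathrm{Weyl}}$ with a monomial of degree $N$ is a sum of operators $(\partial^\alpha\tilde r)^{\mathrm{Weyl}}$, $|\alpha|\ge1$, applied to monomials of degree at most $N-|\alpha|$. For $|\alpha|\ge2$ these operators have norm $O(w^2)$ by the Calder\'on--Vaillancourt theorem. For $|\alpha|=1$ the symbol is a sum of linear functions times symbols with all derivatives $O(w^2)$, so the operator is bounded by $Cw^2\|\cdot\|_1$. Hence $|\frac d{dt}\|\Phi\|_N|\lesssim w^2h^{-1}\|\Phi\|_N$. Gronwall's inequality and the equation give (b).
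\end{proof}

If $c$ is smooth at scale $w$ and supported in $|\zeta-\zeta_0|\lesssim w$, then $g^c_{t,z}$ is $(w/h)^{m/2}$ times a $w$-packet at $\nu(t,z)+\zeta_0$. Also, by (a) and Schur's test, for fixed $t$,
\begin{equation}\label{e:bessel}
\int|\inp u{g_z}|^2dz\lesssim\|u\|_{L^2}^2\quad\text{if each $g_z$ is a $w$-packet at $\nu(t,z)$.}
\end{equation}

\subsection{Kernel estimates}
Let $c,c'$ be smooth at scale $\theta$, with $\zeta$-supports in fixed sets $E,E'\subset\{|\zeta|\le2\theta_*\}$. The kernel of $T_cT_{c'}^*$ is
\[
\cK(t,z;s,z')=\inp{U(t,s)g^{c'}_{s,z'}}{g^c_{t,z}} .
\]
Put $\Delta=\max(|t-s|,h/\theta^2)$ and $w=(h/\Delta)^{1/2}$, so that $h^{1/2}\le w\le\theta$. We say that $(t,z)$ and $(s,z')$ are \emph{$\mu$-linked} if there are $\zeta\in E$, $\zeta'\in E'$ and a trajectory such that
\begin{equation}\label{d:link}
\rho(s)=\nu(s,z')+\zeta',\qquad|\rho(t)-\nu(t,z)-\zeta|\le\mu,\qquad|Y(t)|\le\mu\Delta .
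\end{equation}
For any kernel write $[\cK]_{t,s}=\sup_{z'}\int|\cK|\,dz+\sup_z\int|\cK|\,dz'$. If $[\cK]_{t,s}\le b(t,s)$, then the norm of $|\cK|$ on $L^r(\cX)$ is at most that of $b$ on $L^r(I)$.

\begin{lem}\label{l:kernel}
Assume that $|t-s|\ge h/\theta^2$ or that $E'\subset\{|\zeta|\le2\theta\}$. Let $\cK_\mu$ be the restriction of $\cK$ to the pairs that are not $\mu$-linked. Then for every $N$,
\[
[\cK]_{t,s}\lesssim(h\Delta)^{-m/2},\qquad[\cK_\mu]_{t,s}\lesssim(h\Delta)^{-m/2}(w/\mu)^N .
\]
\end{lem}

\begin{proof}
Split $c$ and $c'$ by a partition of unity at scale $w$ in $\zeta$. The pieces are centered at points $\zeta\in E$ and $\zeta'\in E'$, with $O(1)$ centers in each ball of radius $w$. Since $(w/h)^m=(h\Delta)^{-m/2}$, Lemma \ref{l:packet} gives
\[
|\cK|\lesssim(h\Delta)^{-m/2}\sum_{\zeta,\zeta'}\big(1+|\kappa_{t,s}(\nu(s,z')+\zeta')-\nu(t,z)-\zeta|_w\big)^{-N}.
\]
We have $|\rho|\le w|\rho|_w$ and $|y|\le w\Delta|\rho|_w$. So for an unlinked pair, every distance in this sum exceeds $\mu/w$, and we can extract any power of $w/\mu$. It remains to bound the integrals of the sum.

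Let $z_t,y_t$ be the components of $\kappa_{t,s}(\nu(s,z')+\zeta')$. Summing in $\zeta$ leaves
\begin{equation}\label{e:sum}
\sum_{\zeta'}\big(1+h^{-1/2}|z_t-z|+wh^{-1}|y_t|\big)^{-N}
\end{equation}
with a new, arbitrarily large $N$. Hamilton's equations give
\[
\partial_{z'}z_t-\mathrm{Id},\ \ \partial_{\zeta'}z_t,\ \ \partial_{z'}y_t=O(|t-s|),\qquad\partial_{\zeta'}y_t=(t-s)\big(\partial_\eta^2a(\rho_0)+o(1)\big),
\]
where $o(1)$ is small with the neighborhood of $\rho_0$.

If $\Delta=|t-s|$, consider the map $(z'/h^{1/2},\zeta'/w)\mapsto(z_t/h^{1/2},wy_t/h)$. Its Jacobian has off-diagonal blocks $O(\Delta^{1/2})$, so it is close to the constant invertible matrix $\operatorname{diag}(\mathrm{Id},\pm\partial_\eta^2a(\rho_0))$. Thus the map is bi-Lipschitz, and so is its last component for fixed $z'$. Hence \eqref{e:sum} has integral $O(1)$ in $z$ and in $z'$.

If $\Delta>|t-s|$, then $w=\theta$ and \eqref{e:sum} has $O(1)$ terms. It then suffices that $z'\mapsto z_t$ is bi-Lipschitz.
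\end{proof}

Integrating in time, we see that on the pairs covered by the lemma
\begin{equation}\label{e:unlinked}
\big\||\cK_\mu|\big\|_{L^2(\cX)\to L^2(\cX)}\lesssim\theta^{m-2}h^{1-m}(\theta/\mu)^N .
\end{equation}

\subsection{Estimates for the dyadic pieces}
Partition $\R^{2(d-1)}$ into equal cubes $B$, and put $\cX_B=\{(t,z)\in\cX:\rho_{t,z}(0)\in B\}$. Let $Y_B=Y_{t,z}$ for one chosen point of $\cX_B$.

Suppose that the side of the cubes, $\mu$, and all $|\zeta|$ with $\zeta\in E\cup E'$ are $O(\theta)$. Let $(t,z)$ be $\mu$-linked to $(s,z')\in\cX_B$. By \eqref{e:comp}, the linking trajectory is within $O(\theta)$ of the one defining $Y_B$, and
\begin{equation}\label{e:cubes}
\dist(\rho_{t,z}(0),B)\lesssim\theta,\qquad s,t\in\{|Y_B|+|Y_B'|\le C\theta\}.
\end{equation}
We also use the following obvious fact, valid for small $\eps$:
\begin{equation}\label{e:noreturn}
Y(s)=0,\quad|Y'(s)|\gtrsim\theta,\quad\osc_{[s,t]}Y'\le C\eps\theta\quad\Longrightarrow\quad|Y(t)|>\eps\theta|t-s|\quad(t\ne s).
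\end{equation}

\begin{lem}\label{l:piece}
If $c\in\cA(\theta)$, then $\|T_c\|^2\lesssim V\theta^{m-2}h^{1-m}$.
\end{lem}

\begin{proof}
Take $\mu=\eps\theta$ and cubes of side $\theta$. By \eqref{e:cubes}, each $\cX_B$ is linked to only $O(1)$ sets $\cX_{B'}$, and these have $B'$ near $B$. So \eqref{e:unlinked} gives
\[
\|T_cT_c^*\|\lesssim\theta^{m-2}h^{1-m}+\sup_B\|\mathbf 1_{\cX_B}T_c\|^2 .
\]
The times occurring in $\cX_B$ lie in $\{|Y_B|+|Y_B'|\le C\theta\}$. By Lemma \ref{l:cover} they are covered by $O(V)$ intervals $J$ with $\osc_JY_B'\le\eps\theta$. It suffices to show that $\cK$, restricted to pairs of points of $\cX_B$ with $s,t\in J$, has norm $O(\theta^{m-2}h^{1-m})$.

For $|t-s|\le h/\theta^2$ this follows from Lemma \ref{l:kernel}. The remaining pairs are unlinked, so that \eqref{e:unlinked} applies. Indeed, a linking trajectory would have $|Y'(s)|\sim\theta$ by \eqref{e:speed}, and $\osc_JY'\le\eps\theta+C\theta|I|\le C\eps\theta$ by \eqref{e:comp}. Then \eqref{e:noreturn} contradicts \eqref{d:link}.
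\end{proof}

\subsection{Hypersurfaces}
Let $m=1$. Lemma \ref{l:kernel} and Schur's test give $\|S_{\theta_*}\|^2\lesssim h^{-1/2}$. So we may assume that $V^{4/3}\ell$ is as small as we wish. Put $\theta_0=(h/\ell)^{1/2}$ and $\theta_1=V^{1/3}\theta_0$. We claim that for fixed $C$ every trajectory satisfies
\begin{equation}\label{e:sublevel}
\big|\{|Y|+|Y'|\le C\theta_1\}\big|\lesssim V^{4/3}\ell .
\end{equation}
Cover this set by $O(V^{4/3})$ intervals $J$ as in Lemma \ref{l:cover}, with $\osc_JY'\le\eps\theta_0$. It is enough to show that $|J|\le C_1\ell$ for a large constant $C_1$.

Suppose not. At the initial time $t_0$ of $J$, the trajectory is within $O(\theta_1)$ of a point $\nu(t_0,z)$. On $J'=[t_0,t_0+C_1\ell]$, \eqref{e:comp} gives
\[
|Y_{t_0,z}'|\le\eps\theta_0+CC_1\ell\theta_1\le2\eps\theta_0,\qquad\text{so}\qquad|Y_{t_0,z}|\le2\eps C_1(h\ell)^{1/2}.
\]
If $C_1$ is large and then $\eps$ is small, this produces an arc of length $2\ell$ within $(h\ell)^{1/2}$ of $\Sigma$. That contradicts \eqref{d:ell}, and \eqref{e:sublevel} follows.

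Let $\theta=\theta_*$ if $\theta_1\ge\theta_*$. Otherwise choose a dyadic $\theta\ge h^{1/2}$ with $\theta\sim\theta_1$. Summing Lemma \ref{l:piece} over the larger scales gives
\[
\|S_{\theta_*}-S_\theta\|^2\lesssim V/\theta_1=V^{2/3}(\ell/h)^{1/2}.
\]
For $S_\theta S_\theta^*$ take $\mu=\theta$. The unlinked pairs contribute $O(\theta^{-1})=O((\ell/h)^{1/2})$. For a linked pair, $t$ lies in the set \eqref{e:sublevel} for $Y_{s,z'}$, and $s$ lies in the corresponding set for $Y_{t,z}$. The integral of $(h|t-s|)^{-1/2}$ over such a set is $O((V^{4/3}\ell/h)^{1/2})$. Schur's test now proves Proposition \ref{p:main} for $m=1$.

\subsection{Codimension two}
Let $m=2$. We need a consequence of Hilbert's inequality, proved by the bisection argument of Rademacher and Menshov.

\begin{lem}\label{l:hilbert}
Let $J_1,\dots,J_n$ be disjoint intervals and $1<r<\infty$. The kernel $|t-s|^{-1}$, restricted to $\bigcup_{i\ne j}J_i\times J_j$, has norm $O_r(\log 2n)$ on $L^r(\R)$.
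\end{lem}

\begin{proof}
Divide the intervals into a left and a right half. The two cross terms are bounded by Hilbert's inequality. The two diagonal terms act on disjoint sets, and we repeat the argument for them.
\end{proof}

\begin{lem}\label{l:block}
If $\theta_1<\theta_2\le\Lambda\theta_1$, then $\|S_{\theta_2}-S_{\theta_1}\|^2\lesssim h^{-1}\log(V\Lambda)$.
\end{lem}

\begin{proof}
Let $\cK$ be the kernel of $(S_{\theta_2}-S_{\theta_1})(S_{\theta_2}-S_{\theta_1})^*$. Expand the product and apply Lemma \ref{l:kernel} to each of the four terms or to its adjoint. This gives $[\cK]_{t,s}\lesssim h^{-1}\max(|t-s|,h/\theta_2^2)^{-1}$. Hence the ranges $|t-s|\le h/\theta_1^2$ and $|t-s|\ge\eps/\Lambda$ contribute $O(h^{-1}\log(2\Lambda))$.

In the remaining range, apply Lemma \ref{l:kernel} at scale $\theta_1$, with $E=E'=\{\theta_1\le|\zeta|\le2\theta_2\}$ and $\mu=\eps\theta_1$. The unlinked pairs contribute $O(h^{-1})$.

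For the linked pairs use cubes of side $\theta_2$. By \eqref{e:cubes}, the outputs of different $\cX_B$ have bounded overlap, so we may fix $B$ with $(s,z')\in\cX_B$. Cover $\{|Y_B|+|Y_B'|\le C\theta_2\}$ by $O(V\Lambda)$ intervals on which $Y_B'$ oscillates by at most $\eps\theta_1$. If $s$ and $t$ were in the same interval, the linking trajectory would satisfy
\[
|Y'(s)|\gtrsim\theta_1,\qquad\osc_{[s,t]}Y'\le\eps\theta_1+C\theta_2|t-s|\le C\eps\theta_1 .
\]
By \eqref{e:noreturn}, this contradicts \eqref{d:link}. So $s$ and $t$ are in different intervals, and Lemma \ref{l:hilbert} applies.
\end{proof}

The remaining ingredient is proved in the next section.

\begin{prop}\label{p:orth}
If $m=2$, $c\in\cA(\theta)$, $c'\in\cA(\theta')$ and $\theta'\le\theta$, then
\[
\|T_cT_{c'}^*\|+\|T_{c'}^*T_c\|\lesssim Vh^{-1}(\theta'/\theta)^{1/6}.
\]
\end{prop}

Let $\theta_-$ be the smallest dyadic scale which is at least $h^{1/2}$. By \eqref{e:bessel}, $\|S_{\theta_-}\|\lesssim h^{-1/2}$. Let $\Lambda$ be a power of $2$ with $V^6\le\Lambda\le2V^6$. Group the terms of $S_{\theta_*}-S_{\theta_-}=\sum T_\theta$ into consecutive blocks $\mathcal T_i$ of $\log_2\Lambda$ scales each, the last one possibly shorter.

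Lemma \ref{l:block} gives $\|\mathcal T_i\|^2\lesssim h^{-1}\log V$. For $|i-j|\ge2$, summing Proposition \ref{p:orth} over the two blocks gives
\[
\|\mathcal T_i\mathcal T_j^*\|+\|\mathcal T_i^*\mathcal T_j\|\lesssim Vh^{-1}\Lambda^{-(|i-j|-1)/6}\lesssim h^{-1}2^{-|i-j|}.
\]
The Cotlar--Stein lemma completes the proof of Proposition \ref{p:main}.

\section{Proof of Proposition \ref{p:orth}}\label{s:orth}

Put $\Lambda=\theta/\theta'$. By Lemma \ref{l:piece}, every operator with amplitude in some $\cA(\theta)$ has norm $O((V/h)^{1/2})$. So we may assume that $\Lambda$ is large.

\subsection{The estimate for $T_cT_{c'}^*$}
Apply Lemma \ref{l:kernel} at scale $\theta'$, so that $\Delta=\max(|t-s|,h/\theta'^2)$, and take $\mu=\Lambda^{-1/2}\theta=\Lambda^{1/2}\theta'$. By \eqref{e:unlinked}, the unlinked pairs contribute $O(h^{-1}\Lambda^{-1})$. Let $\cK^\flat$ be the restriction of $|\cK|$ to the linked pairs.

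For a linked pair, compare the linking trajectory with $Y=Y_{s,z'}$. Both vanish at time $s$, and their derivatives differ by $O(\theta')$. Therefore
\begin{equation}\label{e:cross}
Y'(s)=0,\qquad|Y(t)|\lesssim\mu\Delta,\qquad|Y'(t)|\sim\theta .
\end{equation}

We first bound $\cK^\flat$ on $L^1(\cX)$. Fix $(s,z')$. By Lemma \ref{l:cover}, the times $t$ satisfying \eqref{e:cross} lie in $O(V)$ intervals on which $Y'$ oscillates by at most $\eps\theta$. If $t_1,t_2$ are two such times in one interval, with corresponding values $\Delta_1,\Delta_2$, then
\[
\theta|t_1-t_2|\lesssim|Y(t_1)-Y(t_2)|\lesssim\mu(\Delta_1+\Delta_2).
\]
Since $|\Delta_1-\Delta_2|\le|t_1-t_2|$ and $\mu\ll\theta$, we get $|t_1-t_2|\lesssim\Lambda^{-1/2}\Delta_1$ and $\Delta_2\sim\Delta_1$. So the integral of $(h\Delta)^{-1}$ over these times is $O(h^{-1}\Lambda^{-1/2})$ for each interval. Thus
\[
\|\cK^\flat\|_{L^1\to L^1}\lesssim Vh^{-1}\Lambda^{-1/2}.
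\]

Next we bound $\cK^\flat$ on $L^4(\cX)$, using cubes of side $\eps\theta$. By \eqref{e:cubes} and bounded overlap, we may fix $B$ with $(s,z')\in\cX_B$. From \eqref{e:cross} and \eqref{e:comp} we get $|Y_B'(s)|\le C\eps\theta$ and $|Y_B'(t)|\gtrsim\theta$. Cover $\{|Y_B|+|Y_B'|\le C\theta\}$ by $O(V)$ intervals on which $Y_B'$ oscillates by at most $\eps\theta$. Then $s$ and $t$ lie in different intervals, and Lemma \ref{l:hilbert} gives $\|\cK^\flat\|_{L^4\to L^4}\lesssim Vh^{-1}$.

By interpolation, $\|\cK^\flat\|_{L^2\to L^2}\lesssim Vh^{-1}\Lambda^{-1/6}$, as required.

\subsection{An equation for $T_c$}
We apply \eqref{e:conj} to the curve $\nu(t,z(t))$. We have $\partial_\eta a=0$ on it, and $z(t)$ is the Hamilton flow of $a(t,\nu(t,z))$. So the only linear term that survives is $F\cdot y$, where
\[
F(t,z)=\tfrac d{dt}\eta_0(t,z(t))+\partial_ya(t,\nu(t,z)).
\]
Differentiating $\partial_\eta a(t,\nu(t,z(t)))=0$ gives $Y_{t,z}''(t)=-\partial_\eta^2a\,F$. Hence
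\begin{equation}\label{e:F}
|F(t,z)|\sim|Y_{t,z}''(t)| .
\end{equation}
We multiply all $T_c$ by the same unimodular function $e^{-i\psi/h}$ on $\cX$, and we use the coordinates $(t,z(0))$ on $\cX$. Neither step changes any norm. The derivative $D_t$ below is taken in these coordinates.

As a function of the displacement $(z,y,\eta)$, the remainder in \eqref{e:conj} can be written
\[
r=r_0(\eta)+z\cdot r_1(\eta)+r_2 .
\]
Here $r_0$ and $r_1$ vanish at $\eta=0$ to second and first order, and $|r_0(\eta)|\sim|\eta|^2$ for small $\eta$ because $\partial_\eta^2a$ is definite. The term $r_2$ is a sum of monomials $z_iz_j$, $y_iz_j$, $y_iy_j$, $y_i\eta_j$ times symbols with bounded derivatives of all orders. Under the scaling $\mathsf D_\theta$ each of these monomials acquires a factor at most $h$. So $\Op(r_2)$ maps $\theta$-packets at $0$ to $h$ times $\theta$-packets at $0$.

For $c\in\cA(\theta)$ it follows that
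\[
\big(hD_t+\Op(r)+F\cdot y\big)G^c=G^{r_0c}+h\theta^{-1}F\cdot G^{c_1}+h^{1/2}\theta\,G^{c_2}+\theta\,G_3 .
\]
Here $c_1=i\theta\partial_\zeta c$ and $c_2$ belong to $\cA(\theta)$. The $\theta$-packet $G_3$ collects the terms from $r_2$ and $hD_tc$; recall that $G^c$ is $\theta/h$ times a $\theta$-packet. Pair this identity with a solution of $(hD_t+A)u=0$, and use \eqref{e:bessel} and Lemma \ref{l:piece} for the last two terms. We obtain
\begin{equation}\label{e:eq}
-hD_tT_c=T_{r_0c}+h\theta^{-1}F\cdot T_{c_1}+O_{L^2\to L^2(\cX)}\big(h^{1/2}\theta\,(V/h)^{1/2}\big).
\end{equation}

The term containing $F$ is controlled by the following weighted estimate.

\begin{lem}\label{l:weight}
If $c\in\cA(\theta)$, then $\||F|^{1/2}T_c\|^2\lesssim V\theta^3h^{-2}$.
\end{lem}

\begin{proof}
Let $\cK$ be the kernel of $T_cT_c^*$. By Schur's test with the test function $|F|^{1/2}$, it suffices to show that
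\[
\int_\cX|\cK(t,z;s,z')||F(t,z)|\,dz\,dt\lesssim V\theta^3h^{-2}
\]
for each $(s,z')$. Let $Y=Y_{s,z'}$. For $j\ge0$, consider the points $(t,z)$ for which $j$ is the least such integer giving a $2^j\theta$-link with $(s,z')$. By Lemma \ref{l:kernel}, the integral of $|\cK|$ in $z$ over these points is $O(2^{-2j}\theta^2h^{-2})$. By \eqref{e:comp} and \eqref{e:F}, at these points
\[
|Y(t)|+|Y'(t)|\lesssim2^j\theta,\qquad|F(t,z)|\lesssim|Y''(t)|+2^j\theta .
\]
By \eqref{d:V}, the last expression has integral $O(2^jV\theta)$ over these times. Sum in $j$.
\end{proof}

\subsection{The estimate for $T_{c'}^*T_c$}
Let $u,u'$ be unit vectors, and put $b=\theta^2c/r_0\in\cA(\theta)$. By \eqref{e:eq},
\[
\theta^2T_c=-hD_tT_b-h\theta^{-1}F\cdot T_{b_1}+O\big(h^{1/2}\theta(V/h)^{1/2}\big).
\]
Apply this to $u$, pair with $T_{c'}u'$, and integrate by parts in $t$. By \eqref{e:bessel}, the boundary terms are $O(h\cdot\theta h^{-1}\cdot\theta'h^{-1})$. Since $r_0c'\in\theta'^2\cA(\theta')$ and $h^{1/2}\le\theta'$, \eqref{e:eq} also gives
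\[
-hD_tT_{c'}=h\theta'^{-1}F\cdot T_{c_1'}+O\big(\theta'^2(V/h)^{1/2}\big).
\]
By the Cauchy--Schwarz inequality and Lemma \ref{l:weight}, each of the two pairings containing $F$ is $O(V(\theta\theta')^{3/2}h^{-2})$. Altogether,
\[
\theta^2|\inp{T_cu}{T_{c'}u'}|\lesssim\frac Vh\big(h^{1/2}\theta+\theta\theta'+\theta'^2\big)+\frac h{\theta'}\cdot\frac{V(\theta\theta')^{3/2}}{h^2}\lesssim\theta^2\,\frac Vh\,\Lambda^{-1/2}.
\]
This completes the proof of Proposition \ref{p:orth}. \qed

\section{Optimality of the estimates}\label{s:opt}

\subsection{Lower bounds for quasimodes}
Here $m$ is arbitrary and $k=d-1-m$.

\begin{lem}\label{l:beam}
Fix $C_0$ and a compact set $K\subset\overline\Omega$. For each $h$, let an arc in $K$ of length $L\in[h,1]$ be given, and put $\mathcal E=\{s:\dist(x(s),\Sigma)\le C_0(hL)^{1/2}\}$. Then there is a quasimode, localized in any prescribed neighborhood of $K$, with
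\[
\|f\|_{L^q(\Sigma)}\gtrsim(hL)^{-\frac{d-1}4+\frac k{2q}}|\mathcal E|^{1/q}.
\]
\end{lem}

\begin{proof}
Near any point of $K\cap\{p=0\}$ over $\Sigma$, (A1) provides coordinates $(t,x',y)$ with $\Sigma=\{y=0\}$ and $\partial_\tau p\ne0$; if necessary, replace $t$ by $t+y_i$. Factor $p$ as in Section \ref{ss:red}. Finitely many such neighborhoods suffice. By pigeonholing, a subarc of length $\eps L$ lying well inside one of them carries a fixed proportion of $\mathcal E$. Let $s$ now denote its initial time in the coordinate $t$, and $\rho(t)=(x_t,\xi_t)$ the corresponding integral curve for $a$.

We use Lemma \ref{l:packet} with all $d-1$ space variables scaled like $y$, and with $w=(h/L)^{1/2}$. Choose a profile with $\widehat\Phi\ge0$ supported in a ball so small that $|\Phi|\gtrsim1$ on a given large ball $\{|X|\le C\}$. Let $g=W_{\rho(s)}\mathsf D_w\Phi$. If $\eps$ is small enough, Lemma \ref{l:packet}(b) gives
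\[
|U(t,s)g(x)|\gtrsim(hL)^{-\frac{d-1}4}\qquad\text{for }|x-x_t|\le C(hL)^{1/2}
\]
along the subarc. For times in $\mathcal E$, this region meets $\{y=0\}$ in a $k$-dimensional ball of radius $\gtrsim(hL)^{1/2}$. This gives the stated lower bound for $u=\varphi(t-s)U(t,s)g$, where $\varphi$ is a fixed cutoff equal to $1$ near $0$ and with small support.

The function $g$ is microlocalized in a small fixed neighborhood of $\rho(s)$. By Egorov's theorem and the equation, $u$ is microlocalized in the region where $p=e(\tau+a)$. Also $(hD_t+A)u=O_{L^2}(h)$. So a constant multiple of $u$, cut off to the chart, is the required quasimode.
\end{proof}

Taking $L=h$ and an arc that starts over $\Sigma$ gives the lower bound $h^{-\frac{d-1}2+\frac{d-m}q}$. For $m=1$ and $\ell(h)>2h$, take an arc as in \eqref{d:ell} with $L\ge\ell(h)/2$. This gives $h^{-\frac{d-1}4+\frac{d-2}{2q}}\ell(h)^\beta$, and completes the proof of Theorem \ref{t:main}.

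\subsection{Proof of Theorem \ref{t:lap}}
Normalized functions in the range of $\Pi_\lambda$ are quasimodes localized near the unit cosphere bundle. So the upper bounds follow from Theorem \ref{t:main}.

Let $\Sigma$ be tame, and let $\Psi(\lambda)$ be the right side of the estimate in question. The function $\ell$ is nondecreasing. For $m=1$, comparing Lemma \ref{l:beam} for $C_0=\sqrt2$ with \eqref{e:main1} for $q=2$ shows that $\ell(2h)\lesssim\ell(h)$. Hence $\Psi(\lambda')\sim\Psi(\lambda)$ for $\lambda'\sim\lambda$.

Take a quasimode with $\|f\|_{L^q(\Sigma)}\gtrsim\Psi(\lambda)$. Write $f=\sum f_j$, where $f_j$ has frequencies in $[\lambda+j,\lambda+j+1)$. The quasimode condition gives $\sum(1+j^2)\|f_j\|_{L^2}^2\lesssim1$. By the upper bound,
\[
\sum_{R-1\le|j|\le\lambda/2}\|f_j\|_{L^q(\Sigma)}\lesssim R^{-1/2}\Psi(\lambda),
\]
with a constant independent of $R\ge2$. The sum $\tilde f$ of the terms with $|j|>\lambda/2$ satisfies $\|(1-h^2\Delta_g)^N\tilde f\|_{L^2}\lesssim h$ for every $N$, by ellipticity and localization. By the Sobolev trace inequality,
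\[
\|\tilde f\|_{L^q(\Sigma)}\lesssim h^{1-\frac d2+\frac{d-m}q}\lesssim h^{1/2}\Psi(\lambda).
\]
For large $R$ and $\lambda$, we conclude that $\|\Pi_\lambda f\|_{L^q(\Sigma)}\gtrsim\Psi(\lambda)$. \qed

\subsection{Proof of Proposition \ref{p:wild}}
Both curves are graphs $y=\gamma(t)$ in $\R^2_{t,y}$, built as follows. Let $1/4=t_1>t_2>\dots\to0$ and $L_j=t_j-t_{j+1}$. Outside $[0,t_1]$ put $\gamma(t)=\exp(-1/\dist(t,[0,t_1]))$. On the $j$th piece $[t_{j+1},t_j]$ put
\[
\gamma(t)=(h_jL_j)^{1/2}\,\Gamma_j\big((t-t_{j+1})/L_j\big).
\]
Here $\Gamma_j\in C^\infty([0,1])$ vanishes to infinite order at $0$ and $1$, and its graph meets every line over a null set.

We choose $\Gamma_j$, $t_{j+1}$ and $h_j$ in this order. We take $h_j\le t_{j+1}$ so small that the $j$th piece has $C^j$ norm at most $2^{-j}h_{j-1}^{1/2}$, where $h_0=1$. Then $\gamma$ is smooth, $|\gamma'|\le1$, and $\int_0^{t_{j+1}}|\gamma''|\le h_j^{1/2}$.

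The part of $\gamma$ outside $(0,t_j)$ is fixed before $h_j$ is chosen, and it meets every line over a null set. By compactness, we may also require that every affine function $\mathsf l$ of slope at most $1$ satisfies
\begin{equation}\label{e:other}
\big|\{t\in[-1,1]\setminus[t_{j+1},t_j]:|\gamma(t)-\mathsf l(t)|\le2h_j^{1/2}\}\big|\le2t_{j+1}.
\end{equation}
Arcs are graphs of such functions, and their vertical distance to $\Sigma$ is at most twice their distance to $\Sigma$.

\subsubsection*{Proof of (a)}
Let $N=N_j=2^{j+10}$ and $t_{j+1}=N^{-2}t_j$. Take a smooth function $0\le b\le1$ on $[0,1/4]$ which is symmetric, positive in the interior, flat at the ends, and equal to $1$ on $[1/N,1/4-1/N]$. Let $\omega$ be the $1$-periodic function given by translates of $b,-b,-b,b$ on the four quarters of $[0,1]$. The solution of $G''=\omega$, $G(0)=G'(0)=0$, is $1$-periodic and satisfies $|G|\le1$. Put $\Gamma_j(t)=C_1G(Nt)$, where $C_1$ is a large constant.

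Over the $j$th piece, the $t$-axis stays within $C_1(h_jL_j)^{1/2}$ of $\Sigma$. So Lemma \ref{l:beam} gives a quasimode with $\|f\|_{L^q(\Sigma)}\gtrsim h_j^{-1/4}L_j^\beta$.

Outside $[0,t_{j+1}]$, the function $\gamma''$ changes sign $O(N)$ times. Using the defining function $y-\gamma(t)$, we get $V(h_j)\lesssim N$.

Next we show that $\ell(h_j)\lesssim N^{-4/3}L_j$. Suppose that an arc of length $lL_j$, with $l\ge N^{-4/3}$, stays within $(h_jlL_j)^{1/2}$ of $\Sigma$. By \eqref{e:other}, a fixed proportion of it lies over the $j$th piece, so $l\lesssim1$. After rescaling, $\Gamma_j$ is within $2l^{1/2}$ of an affine function on an interval of length $\gtrsim\min(l,1/N)$ on which $|\Gamma_j''|=C_1N^2$. Hence
\[
C_1N^2\min(l,1/N)^2\lesssim l^{1/2}.
\]
For large $C_1$ this excludes $l\ge1/N$, and then it gives $l\lesssim N^{-4/3}$.

Therefore $V(h_j)^{4/3}\ell(h_j)\lesssim L_j$, and the two sides of \eqref{e:main1} are comparable. The case $q=2$ of \eqref{e:main1} then forces $V(h_j)\gtrsim N_j\to\infty$.

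\subsubsection*{Proof of (b)}
We use a periodic interference pattern of the kind studied in \cite{BBCRV}. Let $Q=Q_j\to\infty$ be large integers and $t_{j+1}=Q^{-8}t_j$. Let $u$ solve $iu_t+u_{yy}/2=0$ with
\[
u(0,y)=e^{-y^2/(2Q^4)}\sum_{n=1}^Qe^{inQy},\qquad\|u(0)\|_{L^2}^2\sim Q^3 .
\]
Explicitly,
\[
u(t,y)=(1+itQ^{-4})^{-1/2}\sum_{n=1}^Qe^{i(nQy-n^2Q^2t/2)}\exp\Big(-\frac{(y-nQt)^2}{2(Q^4+it)}\Big).
\]
Let $\mathcal E=\{t\in[0,1]:\dist(t,4\pi Q^{-2}\Z)\le Q^{-4}\}$, so that $|\mathcal E|\sim Q^{-2}$. Suppose that $t\in\mathcal E$, $|y|\le7Q^2$ and $\dist(y,2\pi Q^{-1}\Z)\le Q^{-4}$. Then all terms have modulus $\sim1$ and argument in $[-1,1]$, so $|u(t,y)|\gtrsim Q$.

Let $n(t)=Q^3$ on $\mathcal E$ and $n(t)=Q^5$ elsewhere. For a very large integer $N$, let $\Gamma^\circ(t)$ be $2\pi/Q$ times the remainder of $\lfloor Nt\rfloor$ modulo $n(t)$. By Weierstrass's theorem, there is a function $\Gamma_j$, equal to $e^{-1/(t(1-t))}$ times a polynomial, with $|\Gamma_j-\Gamma^\circ|\le Q^{-4}$ outside a set of measure $Q^{-8}$. Then
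\begin{equation}\label{e:big}
\int_0^1|u(t,\Gamma_j(t))|^2dt\gtrsim1\sim Q^{-3}\|u(0)\|_{L^2}^2 .
\end{equation}

We claim that for every interval $J$ of length $l>0$ and every affine function $\mathsf l$,
\begin{equation}\label{e:small}
l^{-1/2}\big|\{t\in J\cap[0,1]:|\Gamma_j(t)-\mathsf l(t)|\le2l^{1/2}\}\big|\lesssim Q^{-4}.
\end{equation}
This is trivial for $l\le Q^{-8}$. For larger $l$, we may replace $\Gamma_j$ by $\Gamma^\circ$ and $2$ by $3$. At each time the strip contains $O(1+Ql^{1/2})$ points of $2\pi Q^{-1}\Z$, and each such point stays in the strip during an interval of times. Since $\Gamma^\circ$ runs through its $n(t)$ values cyclically, the measure in question is at most
\[
C(1+Ql^{1/2})\big(Q^{-3}|J\cap\mathcal E|+Q^{-5}\min(l,1)\big)+O_Q(1/N).
\]
Now $|J\cap\mathcal E|\lesssim Q^{-2}\min(l,1)+\min(l,Q^{-4})$, and \eqref{e:small} follows for large $N$.

Write $h=h_j$. By \eqref{e:other}, \eqref{e:small} and scaling,
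\[
\mathcal B(h)\lesssim h^{-1/2}\big(L_j^{1/2}Q^{-4}+t_{j+1}^{1/2}\big)\lesssim(L_j/h)^{1/2}Q^{-4}.
\]
On the other hand, let
\[
v(t,y)=(hL_j)^{-1/4}\,u\Big(\frac{t-t_{j+1}}{L_j},\frac y{(hL_j)^{1/2}}\Big)\Big/\|u(0)\|_{L^2}.
\]
Then $2hD_tv+(hD_y)^2v=0$. So $(-h^2\Delta-1)(e^{it/h}v)=e^{it/h}(hD_t)^2v$, which is $O_j(h^2)$ in $L^2_y$ uniformly in $t$. Multiply $e^{it/h}v$ by a fixed cutoff supported in the unit disc and equal to a positive constant on the disc of radius $1/2$. If the $h_j$ are small enough, the result is a quasimode $f$ localized in $\Omega$. By \eqref{e:big}, $\|f\|_{L^2(\Sigma)}^2\gtrsim(L_j/h)^{1/2}Q^{-3}$. Hence $\|f\|_{L^2(\Sigma)}^2/\mathcal B(h)\gtrsim Q_j\to\infty$. \qed

\end{document}
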